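\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\begin{document}

\title{Korteweg-de Vries dynamics of the three dimensional Lifshitz black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Korteweg-de Vries (KdV) equation from the field equations of New Massive Gravity for the boundary gravitons of the $z=3$ Lifshitz black hole. In this sector, every local, Lifshitz covariant boundary condition that admits the black hole, comes from an action and conserves a positive quadratic charge leads to two KdV equations. We also show that the zero temperature limit of the ordinary scalar two-point function is a ratio of Baxter $Q$-functions of quantum KdV theory at central charge $-7$.
\end{abstract}

\maketitle

Theories in which space and time scale differently have been studied both as models of quantum gravity \cite{horava} and as holographic duals of non-relativistic critical points \cite{klm}. In three dimensions, New Massive Gravity (NMG) \cite{nmg} has an exact black hole with such a scaling, whose dynamical exponent is $z=3$ \cite{beato}.

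The Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv0}
\partial_\tau\Phi+\partial_\phi^3\Phi+\Phi\,\partial_\phi\Phi=0
\end{equation}
has the same scaling if $\Phi$ has dimension two. Abdalla, de Oliveira, Lima-Santos and Pavan \cite{aolp} proposed that it governs the boundary theory of this black hole. They argued from symmetry and from the behavior of a probe scalar, but did not obtain Eq.~(\ref{kdv0}) from the bulk.

KdV has since been derived from other gravitational systems. P\'erez, Tempo and Troncoso \cite{ptt} found it in Einstein gravity on AdS$_3$, by letting the lapse and shift depend on the state. Ojeda and P\'erez \cite{op} and Grumiller and Merbis \cite{gm} combined that idea with soft hair \cite{soft}, and later work treats KdV-charged black holes \cite{ds} and finite cutoffs \cite{adami}. All these spacetimes have constant curvature, so that the anisotropy lies in the boundary conditions alone. KdV hierarchies also occur for the flat connections of higher spin Lifshitz theories \cite{bglm}. In massive gravity, soft hair is known for locally AdS and warped black holes \cite{setare,ghm}. To our knowledge, the proposal of \cite{aolp} has remained open for the black hole for which it was made.

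In this work we derive Eq.~(\ref{kdv0}) for the boundary gravitons of that black hole, that is, for the excitations generated by diffeomorphisms that carry surface charges. We borrow the state dependent boundary conditions of \cite{ptt,op}, but we do not postulate the KdV Hamiltonian or the decoupling of left and right movers. Both follow from a classification. We then obtain a second exact relation with KdV from the scalar two-point function, using only the standard boundary conditions.

We set the Lifshitz radius to one, so that the NMG couplings are $m^2=-1/2$ and $\Lambda=-13/2$. The action is
\begin{equation}\label{action}
\mathcal S=-\frac{1}{16\pi G}\int d^3x\sqrt{-g}\,\left(\mathcal R+13+2\mathcal K\right),\qquad
\mathcal K=\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}-\tfrac38\mathcal R^2 .
\end{equation}
The overall sign, opposite to that of \cite{aolp}, makes the mass positive for $G>0$. The black hole is
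\begin{equation}\label{bh}
ds^2=-r^6F\,dt^2+\frac{dr^2}{r^2F}+r^2d\phi^2,\qquad F=1-\frac{r_+^2}{r^2},\qquad \phi\sim\phi+2\pi .
\end{equation}
It has temperature $T=r_+^3/2\pi$, mass $M=r_+^4/4G$ and entropy $S=2\pi r_+/G$ \cite{ht,gtt}. With $r=r_+\cosh\rho$, $\sh=\sinh\rho$ and $\ch=\cosh\rho$, the metric becomes
\begin{equation}\label{metric}
ds^2=-\ch^4\sh^2\,a^2+d\rho^2+\ch^2\,b^2 ,
\end{equation}
where $a=r_+^3dt$ and $b=r_+d\phi$. We promote these to arbitrary one-forms on the $(t,\phi)$ cylinder,
\begin{equation}
a=a_t\,dt+v\,d\phi,\qquad b=b_t\,dt+w\,d\phi .
\end{equation}

The boundary terms are simplest in the first order form of NMG \cite{hrtz}. Its fields are four Lorentz vector valued one-forms: the dreibein $e$, the dual spin connection $\Omega$ and two auxiliary fields $f,h$. Dots and crosses denote contraction with $\eta_{AB}={\rm diag}(-,+,+)$ and with $\epsilon^A{}_{BC}$, where $\epsilon_{012}=1$, and wedge products are implicit. Let $D=d+\Omega\times$ and $R=d\Omega+\frac12\Omega\times\Omega$. Then $\mathcal S=\frac{1}{8\pi G}\int\mathbf L$, with orientation $e^0e^1e^2$ and
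\begin{equation}\label{lag}
\mathbf L=(2f-e)\cdot R-e\cdot f\times f-\tfrac{13}{12}\,e\cdot e\times e+h\cdot De .
\end{equation}
The field equations are
\begin{equation}\label{eom}
De=0,\qquad R=e\times f,\qquad 2Df+e\times h=0,\qquad Dh=R+f\times f+\tfrac{13}{4}\,e\times e .
\end{equation}
The first two make $\Omega$ torsion free and $f$ the Schouten one-form. Then $e\cdot R=\frac12\mathcal R\,e^0e^1e^2$ and $e\cdot f\times f=-\mathcal K\,e^0e^1e^2$, which returns (\ref{action}).

Consider the fields
\begin{equation}\label{fields}
\begin{aligned}
e&=\left(\ch^2\sh\,a,\ d\rho,\ \ch\,b\right), &
\Omega&=\left(\sh\,b,\ 0,\ \ch(1+3\sh^2)\,a\right),\\
f&=\left((2\ch^{-2}-\tfrac{11}{2})e^0,\ -\tfrac72e^1,\ \tfrac52e^2\right),\qquad &
h&=\left(12\sh\,b,\ 0,\ -12\ch\sh^2\,a\right).
\end{aligned}
\end{equation}
Their torsion is $De=(\ch^2\sh\,da,\,0,\,\ch\,db)$. It vanishes exactly when
\begin{equation}\label{closed}
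\dot v=a_t',\qquad \dot w=b_t' ,
\end{equation}
where a dot is $\partial_t$ and a prime is $\partial_\phi$. The other equations in (\ref{eom}) then hold as well. Indeed,
\[
2Df=-e\times h=\left(-12\ch\sh^2\,d\rho\,a,\ 0,\ 12\sh\,d\rho\,b\right).
\]
The components $A=0,1,2$ of the remaining two-forms are multiples of $e^1e^2$, $e^2e^0$ and $e^0e^1$, respectively. With $n=\ch^{-2}$, the coefficients are
\begin{align*}
R=e\times f&:\ (1,\ 2n-3,\ 2n-9), & e\times e&:\ (-2,\ 2,\ 2),\\
f\times f&:\ (\tfrac{35}{2},\ 10n-\tfrac{55}{2},\ \tfrac{77}{2}-14n), & Dh&:\ (12,\ 12n-24,\ 36-12n).
\end{align*}
Wherever $a\wedge b\neq0$, these solutions are locally isometric to (\ref{bh}). They have $\mathcal R=-26+8\ch^{-2}$, so they are nowhere locally AdS.

We now put a boundary at $\rho=\rho_0>0$ and require that the pull-backs of $e,\Omega,f,h$ to it have the form (\ref{fields}) for some $a$ and $b$. The interior is left arbitrary. The pull-back of $De=0$ shows that \emph{every} solution of NMG with this boundary behavior obeys (\ref{closed}).

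It remains to prescribe $a_t$ and $b_t$. Up to the field equations $\delta\mathbf L=-d\theta$, with $\theta=(2f-e)\cdot\delta\Omega+h\cdot\delta e$. On the boundary,
\begin{align*}
(2f-e)\cdot\delta\Omega&=(12\ch^2\sh^2-4\sh^2)\,a\wedge\delta b+(12\ch^2\sh^2+4\ch^2)\,b\wedge\delta a,\\
h\cdot\delta e&=-12\ch^2\sh^2\,(a\wedge\delta b+b\wedge\delta a).
\end{align*}
The terms that grow like $r^4$ cancel, leaving
\begin{equation}\label{theta}
\theta=4\ch^2\,b\wedge\delta a-4\sh^2\,a\wedge\delta b=4\,b\wedge\delta a-4\sh^2\,\delta(a\wedge b).
\end{equation}
We add to the action the boundary term $\frac{1}{2\pi G}\int dt\,d\phi\,[a_tw+\sh^2(a_tw-b_tv)]$. For variations that vanish near the horizon and at the initial and final times, the on-shell variation is then
\begin{equation}\label{var}
\delta\mathcal S=\frac{1}{2\pi G}\int dt\oint d\phi\,\left(a_t\,\delta w+b_t\,\delta v\right).
\end{equation}
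This is independent of $\rho_0$, so the boundary may be sent to infinity. As in \cite{ptt}, a boundary condition that gives $a_t,b_t$ in terms of $v,w$ comes from an action when (\ref{var}) can be cancelled by a further term $-\int H\,dt$. This means that
\begin{equation}\label{grad}
a_t=2\pi G\,\frac{\delta H}{\delta w},\qquad b_t=2\pi G\,\frac{\delta H}{\delta v}.
\end{equation}

Some dependence on the state is needed if the boundary gravitons are to move. If the frame were fixed up to an anisotropic Weyl factor, $a=W^3dt$ and $b=Wd\phi$, Eq.~(\ref{closed}) would make $W$ constant and leave only (\ref{bh}).

The Lifshitz scaling acts on $t,\phi,r,r_+$ and leaves $\rho$, $a$ and $b$ invariant. Thus $v$, $w$ and $\partial_\phi$ have dimension one, and $a_t,b_t$ have dimension three. We ask the following of a boundary condition.
\begin{enumerate}
\item[(i)] It is local and Lifshitz covariant: $a_t$ and $b_t$ are polynomials of dimension three, with constant coefficients, in $v$, $w$ and their $\phi$ derivatives.
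\item[(ii)] It comes from an action, Eq.~(\ref{grad}).
\item[(iii)] It admits the black hole (\ref{bh}) for every $r_+$.
\item[(iv)] The integral of some positive definite quadratic form in $(v,w)$ is conserved for all smooth data.
\end{enumerate}
The last requirement keeps the excitations bounded in $L^2$. It asks for one conservation law, and integrability is not assumed. Our main result is the following.

\emph{Conditions (i)--(iv) hold if and only if there are constants $\kappa>0$ and $d_\pm\in\mathbb R$ such that the combinations $J_\pm=w\pm\kappa v$ and $\zeta_\pm=\kappa a_t\pm b_t$ satisfy}
\begin{equation}\label{bc}
\zeta_\pm=\kappa\left(J_\pm^3-2d_\pm J_\pm''\right).
\end{equation}
\emph{Let $\sigma_\pm=\sqrt{d_\pm}$. For every solution of NMG with these boundary conditions, the dimension two fields $L_\pm=J_\pm^2+2\sigma_\pm J_\pm'$ obey}
\begin{equation}\label{kdv}
\dot L_\pm=\pm\kappa\left(3L_\pm L_\pm'-2\sigma_\pm^2L_\pm'''\right).
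\end{equation}

To prove this, note that by (i) and (ii) $H$ is, up to a constant, the integral of a differential polynomial of dimension four. It is translation invariant, so (\ref{closed}) and (\ref{grad}) give
\[
\frac{d}{dt}\oint vw=-\oint(a_tw'+b_tv')=0 .
\]
After subtracting a multiple of $vw$ and rescaling, the form in (iv) becomes $w^2+\kappa^2v^2$ with $\kappa>0$. Hence $\oint J_+^2$ is conserved. In the new variables, Eqs.~(\ref{closed}) and (\ref{grad}) read
\begin{equation}\label{chiral}
\dot J_\pm=\pm\zeta_\pm',\qquad \zeta_\pm=4\pi G\kappa\,\frac{\delta H}{\delta J_\pm}.
\end{equation}
The conservation of $\oint J_+^2$ therefore says that $\oint J_+'\,\delta H/\delta J_+=0$. In other words, $H$ is invariant under translations of $J_+$ alone.

Take the part of $H$ of degree $i$ in $J_+$ and $j$ in $J_-$. In Fourier modes it is
\[
\sum P(k_1,\dots,k_i;l_1,\dots,l_j)\,\hat J_+(k_1)\cdots\hat J_+(k_i)\,\hat J_-(l_1)\cdots\hat J_-(l_j).
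\]
Here $P$ is a polynomial, symmetric in each set of arguments, and the sum runs over the integer points of the hyperplane $\sum k+\sum l=0$. Invariance requires $(\sum k)P=0$ at these points, and hence on the whole hyperplane. For $i,j\geq1$ the factor $\sum k$ is not identically zero there, so $P$ vanishes on the hyperplane. It follows that $H=H_+[J_+]+H_-[J_-]$.

Modulo total derivatives, the only densities of dimension four in one field are $J^4$ and $J'^2$. The black hole has $J_\pm=r_+$ and $\zeta_\pm=\kappa r_+^3$, so (iii) fixes the coefficients of $J_\pm^4$. We obtain
\begin{equation}\label{ham}
H=\frac{1}{16\pi G}\sum_\pm\oint\left(J_\pm^4+4d_\pm J_\pm'^2\right)=\frac{1}{16\pi G}\oint\left(L_+^2+L_-^2\right),
\end{equation}
which is equivalent to (\ref{bc}). Equation (\ref{chiral}) becomes the modified KdV equation
\begin{equation}\label{mkdv}
\dot J_\pm=\pm\kappa\left(3J_\pm^2J_\pm'-2d_\pm J_\pm'''\right).
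\end{equation}
This conserves $\oint J_\pm^2$, so (\ref{bc}) in turn satisfies (i)--(iv). Finally, Miura's identity \cite{miura}
\[
(2J+2\sigma\partial_\phi)\left(3J^2J'-2\sigma^2J'''\right)=3LL'-2\sigma^2L'''
\]
gives (\ref{kdv}) and completes the proof.

A negative $d_\pm$ makes $L_\pm$ complex and the energy unbounded below, while $d_\pm=0$ gives the dispersionless equation. From now on we take $d_\pm>0$. Then
\[
\Phi_\pm=-\frac{3L_\pm}{2\sigma_\pm^2},\qquad \tau_\pm=\pm2\kappa\sigma_\pm^2\,t
\]
turn (\ref{kdv}) into precisely Eq.~(\ref{kdv0}). In \cite{aolp} a field of dimension two required a scalar of special mass. Here it is built from the metric.

Conversely, KdV solutions lift to the bulk. Let $L_\pm$ be smooth periodic solutions of (\ref{kdv}) for which the Hill operators $-4\sigma_\pm^2\partial_\phi^2+L_\pm$ are positive definite at $t=0$. This is an open condition, satisfied by the black hole, for which $L_\pm=r_+^2$. Since zero lies below the spectrum, each equation $4\sigma^2\psi''=L\psi$ has a positive solution with $\psi(\phi+2\pi)=e^{\gamma}\psi(\phi)$ and $\gamma>0$ \cite{hill}. Then $J=2\sigma\psi'/\psi$ is periodic and $J^2+2\sigma J'=L$. We evolve $J$ with (\ref{mkdv}), whose smooth periodic solutions are global \cite{ckstt}. By uniqueness for KdV, its Miura transform equals $L$ at all times. Equations (\ref{fields}) and (\ref{bc}) now give an exact solution of (\ref{eom}) for all $\rho$ and $t$.

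These solutions are distinguished by their surface charges. Let $\xi$ be a $\rho$ independent vector tangent to the cylinder, with $\alpha=\iota_\xi a$ and $\beta=\iota_\xi b$. It acts by $\delta a=d\alpha$ and $\delta b=d\beta$. Writing $\tilde f=2f-e$, its covariant phase space charge \cite{iw,setare} is
\begin{align}
\delta\mathcal Q_\xi&=\frac{1}{8\pi G}\oint\left(\iota_\xi\tilde f\cdot\delta\Omega+\iota_\xi h\cdot\delta e+\delta\tilde f\cdot\iota_\xi\Omega+\delta h\cdot\iota_\xi e\right)\nonumber\\
&=\frac{1}{2\pi G}\oint(\alpha\,\delta w+\beta\,\delta v)=\frac{1}{4\pi G\kappa}\sum_\pm\oint\varepsilon_\pm\,\delta J_\pm ,\label{charge}
\end{align}
where $\varepsilon_\pm=\kappa\alpha\pm\beta$. The second line follows from the computation that gave (\ref{theta}): the first two terms give $4\ch^2\beta\,\delta a-4\sh^2\alpha\,\delta b$, and the last two give $4\ch^2\alpha\,\delta b-4\sh^2\beta\,\delta a$. Since $\delta_\xi J_\pm=\pm\varepsilon_\pm'$, the nonzero brackets are
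\begin{align*}
\{J_\pm(\phi),J_\pm(\bar\phi)\}&=\pm4\pi G\kappa\,\partial_\phi\delta(\phi-\bar\phi),\\
\{L_\pm(\phi),L_\pm(\bar\phi)\}&=\pm8\pi G\kappa\left(2L_\pm\partial_\phi+L_\pm'-2\sigma_\pm^2\partial_\phi^3\right)\delta(\phi-\bar\phi).
\end{align*}
Thus $L_\pm/8\pi G\kappa$ generate two Virasoro algebras with central charges $6\sigma_\pm^2/\kappa G$.

This is the second Hamiltonian structure of KdV, in which all the KdV integrals $I_j[L_\pm]$ commute \cite{magri}. The vectors with $\varepsilon_\pm=4\pi G\kappa\,\delta I_j/\delta J_\pm$ therefore preserve the boundary conditions, and their charges are the $I_j$. In particular $\mathcal Q_{\partial_t}=H$. On the black hole $H=r_+^4/4G$, which is the known mass for every $\kappa$ and $\sigma_\pm$.

The entropy is $2\pi$ times the charge of the horizon generator of unit surface gravity, $\alpha=1$, $\beta=0$. It is determined by the Floquet exponents of the two KdV fields,
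\begin{equation}
S=\frac1G\oint w=\frac{\sigma_+\gamma_++\sigma_-\gamma_-}{G},
\end{equation}
and it equals $2\pi r_+/G$ on (\ref{bh}). Let a bar denote the average over $\phi$. Convexity gives $\overline{J_+^4}+\overline{J_-^4}\geq2\bar w^4$, so (\ref{ham}) implies
\begin{equation}\label{bound}
H-\frac{G^3S^4}{64\pi^4}\ \geq\ \frac{1}{4\pi G}\sum_\pm\sigma_\pm^2\oint J_\pm'^2 .
\end{equation}
The left side vanishes only if $J_+=J_-$ is constant. Hence \emph{in this phase space the Lifshitz black hole is the unique state of least energy at given entropy}. Since $H$, $S$ and $\bar J_\pm$ are conserved, data close to the black hole in the Sobolev space $H^1$ stay close to it for all time.

We must still check that the metric is nondegenerate. One has
\[
a\wedge b=\frac{\zeta_+J_-+\zeta_-J_+}{2\kappa}\,dt\wedge d\phi ,\qquad \zeta_\pm=\kappa\left(J_\pm L_\pm-\sigma_\pm L_\pm'\right),
\]
so it suffices that $J_\pm$ and $\zeta_\pm$ be positive. This holds for all time if the initial $J_\pm$ are close enough to $r_+$ in $H^3$. Indeed, (\ref{bound}) keeps $J_\pm-r_+$ uniformly small. The first KdV integrals keep $L_\pm-r_+^2$ small in $H^2$ \cite{lax}, and hence in $C^1$.

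For an explicit example, let $\phi$ run over the real line and take $J_-=r_+$ and $J_+=r_+-Y$, where
\begin{equation}
Y=\frac{2\eta^2}{r_++\sqrt{r_+^2-\eta^2}\,\cosh\left[\eta(\phi+\kappa Vt)/\sigma_+\right]},\qquad V=3r_+^2-2\eta^2 .
\end{equation}
This function obeys $4\sigma_+^2Y'^2=Y^2(Y^2-4r_+Y+4\eta^2)$. Therefore $\zeta_+=\kappa(r_+^3-VY)$, and (\ref{chiral}) holds. For $6\eta^2\leq r_+^2$ we have $Y<r_+/3$, so $J_+$ and $\zeta_+$ are positive. The metric (\ref{metric}) then describes a soliton travelling on the Lifshitz black hole, and it is regular throughout the exterior.

We turn to the scalar two-point function, with the metric fixed to be (\ref{bh}). For a field $e^{-i\omega t+ik\phi}Z(u)$ of mass $\mu$, with $u=1/r$ and $\varpi=-i\omega$, the Klein-Gordon equation is
\begin{equation}\label{kg}
u^5\,\partial_u\!\left(u^{-3}F\,\partial_uZ\right)-\left(\frac{\varpi^2u^6}{F}+k^2u^2+\mu^2\right)Z=0 .
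\end{equation}
We take $\nu=\sqrt{4+\mu^2}>0$ to be non-integer, which avoids logarithms. The Frobenius solutions at the boundary are $Z_\pm=u^{2\pm\nu}(1+O(u^2))$. The ingoing solution behaves as $F^{\varpi/2r_+^3}(1+O(F))$ at the horizon. If we write it as $AZ_-+BZ_+$, the retarded function \cite{son} is $\mathcal G=2\nu B/A$.

For real $\omega$ and $k$, the flux $u^{-3}F\,{\rm Im}(\bar Z\partial_uZ)$ is independent of $u$. It equals $r_+\omega$ at the horizon and $2\nu\,{\rm Im}(\bar AB)$ at the boundary. Thus, for $\omega\neq0$, $A$ cannot vanish and
\begin{equation}\label{flux}
{\rm Im}\,\mathcal G=\frac{r_+\omega}{|A|^2}.
\end{equation}
The scalar has no undamped mode, so it cannot itself be the field in (\ref{kdv0}).

The substitution $r_+u=\sin r_+x$, $Z=u^{3/2}F^{-1/4}\psi$ brings (\ref{kg}) to the form
\begin{equation}\label{schr}
-\partial_x^2\psi+U\psi=-k^2\psi,\qquad
U=r_+^2\left[\frac{\nu^2-\frac14}{\sin^2r_+x}-\frac{1}{4\cos^2r_+x}-1\right]+\frac{\varpi^2\sin^4r_+x}{r_+^4\cos^2r_+x},
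\end{equation}
on $0<x<\pi/2r_+$. For $\varpi>0$ the inverse square terms at both ends have coefficients greater than $-1/4$. By Hardy's inequality, the Friedrichs operator has an infinite discrete spectrum. When $-k^2$ is an eigenvalue, $A=0$ and $B\neq0$. Hence $\mathcal G$ has infinitely many poles in $k^2$ and is not a sum of contact terms. The opposite conclusion in \cite{aolp} came from using the solution $Z_+$ as the bulk to boundary propagator.

The relation of $\mathcal G$ with KdV appears as $T\to0$, when $U$ tends to
\[
U_0=\frac{\nu^2-\frac14}{x^2}+\varpi^2x^4 .
\]
Let us show that $\mathcal G$ has a limit. Take $\varpi>0$ and ${\rm Im}\,k^2\neq0$. For the ingoing solution $\bar\psi\,\partial_x\psi$ vanishes at the horizon. Green's identity then shows that $\psi(1)\ne0$ and that, for $1<X<\pi/2r_+$,
\[
\int_1^X\left|\frac{\psi(x)}{\psi(1)}\right|^2dx\leq-\frac{1}{{\rm Im}\,k^2}\,{\rm Im}\,\frac{\partial_x\psi(1)}{\psi(1)} .
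\]
This places the logarithmic derivative at $x=1$ in the Weyl disk of the interval $[1,X]$ \cite{cl}. As $r_+\to0$ this disk tends to that of $U_0$. The latter shrinks to a point as $X\to\infty$, because $U_0$ is bounded below on $[1,\infty)$. The solutions $Z_\pm$ are analytic in $r_+^2$. It follows that $\mathcal G$ tends to the function $\mathcal G_0$ defined by the decaying solution for $U_0$.

We now use the correspondence found by Dorey and Tateo \cite{dt}, in the form established by Bazhanov, Lukyanov and Zamolodchikov \cite{blz}. For $z>2$, let $\chi$ be the decaying solution of
\[
-\partial_y^2\chi+\left[y^{2z-2}+\frac{\nu^2-\frac14}{y^2}\right]\chi=E\chi ,
\]
with a normalization at infinity that is independent of $E$. Let $Q_\pm(E)$ be its Wronskians with the solutions $y^{1/2\pm\nu}(1+\dots)$, scaled so that $Q_\pm(0)=1$. Then $Q_\pm$ are the eigenvalues, normalized in the same way, of the two Baxter operators of quantum KdV theory on a Virasoro highest weight state. The central charge, the weight and the spectral parameter $\lambda$ are given by
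\begin{equation}\label{dict}
c=1-\frac{6(z-1)^2}{z},\qquad \Delta_{\rm Vir}=\frac{\nu^2-(z-1)^2}{4z},\qquad E=(2z)^{2-2/z}\,\Gamma^2(1-1/z)\,\lambda^2 .
\end{equation}

Our equation is the case $z=3$, with $y=\varpi^{1/3}x$ and $E=-k^2\varpi^{-2/3}$. The coefficients $A$ and $B$ are proportional to $Q_+$ and $Q_-$, respectively. The constant in their ratio is fixed at $k=0$, where $\chi\propto\sqrt y\,K_{\nu/3}(y^3/3)$. We conclude that \emph{the zero temperature two-point function is}
\begin{equation}\label{green}
\mathcal G_0(\omega,k)=2\nu\,\frac{\Gamma(-\nu/3)}{\Gamma(\nu/3)}\left(\frac{\varpi}{6}\right)^{2\nu/3}
\frac{Q_-(-k^2\varpi^{-2/3})}{Q_+(-k^2\varpi^{-2/3})},\qquad c=-7,\qquad \Delta_{\rm Vir}=\frac{\mu^2}{12}.
\end{equation}
The $Q_\pm$ are entire and the zeros $E_j$ of $Q_+$ are positive. Hence (\ref{green}) continues to real $k$ and to all nonzero $\omega$ with ${\rm Im}\,\omega\geq0$. Earlier treatments of the Lifshitz correlator were exact for $z=2$ \cite{klm} and used the WKB approximation for general $z$ \cite{kkls}. The same substitution applies in the Lifshitz vacuum for every $z>2$, with $\nu^2=\mu^2+(z+1)^2/4$. By (\ref{dict}), $z=3$ is the only such exponent for which the massless scalar has $\Delta_{\rm Vir}=0$.

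With $q=e^{i\pi/3}$, the quantum Wronskian relation of \cite{blz} reads
\[
q^{\nu}Q_+(qE)Q_-(q^{-1}E)-q^{-\nu}Q_+(q^{-1}E)Q_-(qE)=2i\sin(\pi\nu/3).
\]
For $\omega>0$ it gives the imaginary part of (\ref{green}) as
\begin{equation}
{\rm Im}\,\mathcal G_0=\frac{6\pi\,(\omega/6)^{2\nu/3}}{\Gamma(\nu/3)^2\,\left|Q_+(-q\,k^2\omega^{-2/3})\right|^2},
\end{equation}
which is the zero temperature form of the flux law (\ref{flux}). The poles of (\ref{green}) lie at $\arg\varpi=\pm3\pi/2$, where $\omega=\pm E_j^{-3/2}k^3$. The scalar thus has an infinite tower of poles with exactly the linear KdV dispersion law, all of them off the physical sheet.

(\textit{Concluding remarks}). We have obtained two exact relations between the Lifshitz black hole of NMG and KdV theory. Its boundary gravitons obey the classical equation proposed in \cite{aolp}, with the KdV integrals as surface charges and the black hole as the state of least energy at given entropy. Its scalar correlator reduces at zero temperature to a ratio of quantum KdV eigenvalues. The two results are independent, and we do not claim that the $c=-7$ theory is the quantization of (\ref{kdv}).

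The first result has two limitations. The boundary form (\ref{fields}) leaves no free data for the massive gravitons, so neither the classification nor the stability statement extends to them. Also, for $J_\pm>0$ the circles of constant $t$ and $\rho$ are guaranteed to be spacelike only where $\sh\ch\leq\kappa$. This covers the region inside any finite $\rho_0$ if $\kappa$ is chosen large enough. When $\oint v=0$, the function $\int a$ is a global time on the whole exterior. When $\oint v\neq0$, the identifications are those of the stationary solution of \cite{sarioglu}, and there are closed timelike curves at large $\rho$. It remains open whether integrability survives a coupling to the massive modes, and whether (\ref{green}) has an exact counterpart at finite temperature.

\end{document}
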